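\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\Nod}{\mathcal N}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\argch}{arcosh}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The optimal distance for symmetry]
{The optimal distance for the symmetry of $H$-hypersurfaces in $\hn\times\R$ with two parallel horizontal boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq2$ and $0<H\leq\frac{n-1}{n}$, we find an explicit number $\delta<\frac{\pi}{n-1}$ with the following property. A compact connected embedded $H$-hypersurface in $\hn\times\R$, bounded by two parallel horizontal hypersurfaces with curvatures at least one, inherits their reflection symmetries when their distance is at least $\delta$. At every smaller distance there is a non-rotational embedded $H$-annulus bounded by two parallel round spheres. For $H=\frac12$ in $\hd\times\R$, one has $\delta=\pi-2$. We also show that no distance forces symmetry if embeddedness, or the congruence of the boundary components, is dropped.
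\end{abstract}

\maketitle

\section{Introduction}

Must a compact surface of constant mean curvature spanning two coaxial circles be rotational? Alexandrov reflection gives a positive answer for embedded surfaces lying between the planes of the circles. The difficulty is that the surface may cross these planes.

B. Nelli, R. Sa Earp, W. Santos and E. Toubiana studied the question for embedded $H$-surfaces in $\hd\times\R$ with $|H|\leq1/2$ (\cite{NSST}). Two horizontal curves are called \emph{parallel} if one is a vertical translate of the other. They proved that a surface bounded by two parallel curves with curvature greater than one, at distance at least $\pi$, has the symmetries of its boundary. They also proved that an immersed surface bounded by one such curve is a vertical graph. P. B\'erard and R. Sa Earp extended both results to $\hn\times\R$, with the distance $\pi/(n-1)$ (\cite{BS}). As far as we know, these constants have not been lowered. In this paper we determine the optimal distance, for every $n\geq2$ and every $H\in(0,\frac{n-1}{n}]$.

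Let us mention some related results. In Euclidean space, the minimal case is settled by R. Schoen's reflection theorem (\cite{Sc}). For $H\neq0$, M. Koiso, B. Palmer and P. Piccione found symmetry breaking bifurcations of nodoids with fixed circular boundary, along which the mean curvature is allowed to vary (\cite{KPP}); see also \cite{Pa}, \cite{MP} and the survey \cite{Lo2}. For one circle, D. Maximo and I. Nunes recently proved that an immersed $H$-disk is umbilical (\cite{MN}), and R. L\'opez extended this to the other space forms (\cite{Lo3}). Further results in $\hn\times\R$ are in \cite{BS2} and \cite{NP}.

We now describe our results. Throughout the paper,
\[
k=n-1\geq1,\qquad 0<H\leq\frac{n-1}{n},\qquad h=\frac{nH}{n-1}\in(0,1],
\]
and
\begin{equation}\label{delta}
\delta=\frac2k\int_0^{\pi/2}\frac{\sin\theta}{h+\sin\theta}\,d\theta
=\frac1k\left(\pi-\frac{2h\argch(1/h)}{\sqrt{1-h^2}}\right).
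\end{equation}
As $h$ increases from $0$ to $1$, the number $\delta$ decreases from $\pi/k$ to $(\pi-2)/k$.

First, the symmetry theorem of \cite{NSST} and \cite{BS} holds at every distance $d\geq\delta$ (Theorem \ref{T.two}). Second, it is false at every distance $d<\delta$, even for round spheres (Theorem \ref{T.ex}). Thus $\pi/k$ is the best constant independent of $H$, but it is optimal for no single $H>0$. At every distance there are also non-rotational immersed examples, and non-rotational embedded examples bounded by coaxial spheres of different radii.

The distance can be lowered further in terms of the circumradius $R$ of the boundary. For spheres of radius $R$, we locate the critical distance up to an error $O(e^{-4R})$ (Theorem \ref{T.radius}). For instance, when $n=2$ and $H=1/2$, it is
\[
\pi-2-\pi e^{-2R}+O(e^{-4R}).
\]
We do not determine its exact value for finite $R$. Finally, in the theorem on one boundary component, we replace curvatures greater than one by curvatures at least $h$, that is, at least $2H$ when $n=2$ (Theorem \ref{T.one}).

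As in \cite{NSST}, the key point is to find the direction of the mean curvature vector. There it is done with minimal catenoids. We use instead nodoids of mean curvature $H$, continued by horizontal slices from the places where they become horizontal. The nodoids bifurcate exactly at those places, and this is why the result is sharp. Nodoids have served as barriers in \cite{Lo1}, \cite{MT} and, in $\hd\times\R$, in \cite{KST}. The idea of breaking the symmetry with the Jacobi field of a horizontal translation is taken from \cite{KPP}.

Sections \ref{S.one} and \ref{S.two} treat one and two boundary components. The non-rotational examples are constructed in Section \ref{S.ex}. The Appendix contains the properties of nodoids that we need.

\section{$H$-hypersurfaces with one boundary component}\label{S.one}

By an \emph{$H$-hypersurface} we mean a compact connected immersed hypersurface $M$ of $\hn\times\R$, of class $C^2$ up to the boundary, with mean curvature vector $HN$, where $N$ is a unit normal field. The immersion is an embedding on $\partial M$. The interior of $M$ is real analytic, and the height function $t$ satisfies
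\begin{equation}\label{laplace}
\Delta_M t=nH\langle N,\partial_t\rangle .
\end{equation}

We use the maximum principle in the following form. Let $\Sigma$ have mean curvature at least $H$ with respect to a unit normal. Suppose that a hypersurface with mean curvature $\pm H$ is tangent to $\Sigma$ at $p$ and lies locally on the side of this normal. Then it is contained in $\Sigma$ near $p$. By Hopf's lemma, $p$ may be a boundary point of the second hypersurface, or a point of a common boundary at which the two conormals agree.

In this section and the next, $\Omega\subset\hn$ is a bounded convex domain whose boundary $C$ is $C^{2,\alpha}$ and has \emph{principal curvatures at least $h$}. We write $C_a=C\times\{a\}$.

\begin{lemma}\label{L.cyl}
Let $M$ be an $H$-hypersurface with boundary $C\times F$, where $F\subset\R$ has one or two points. Then $\inte M\subset\Omega\times\R$, and $M$ is transverse to $C\times\R$ along $\partial M$.
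\end{lemma}

{\bf Proof.}
Let $e\geq0$ be the maximum over $M$ of the distance to $\ov\Omega\times\R$, and let $C^e$ be the outer parallel hypersurface of $C$ at distance $e$. If $\kappa_i$ are the principal curvatures of $C$, those of $C^e$ are
\[
\frac{\kappa_i+\tanh e}{1+\kappa_i\tanh e}\geq\frac{h+\tanh e}{1+h\tanh e}\geq h .
\]
So $C^e\times\R$ has mean curvature at least $H$, and $M$ lies on its mean convex side.

If the lemma fails, $M$ is tangent to $C^e\times\R$ somewhere. By the maximum principle and connectedness, $M\subset C^e\times\R$, and then $e=0$. The intersection of $M$ with $C\times(\R\setminus F)$ is nonempty, open and closed in that set. Hence it contains $C\times I$ for some interval $I$, and $C$ has constant mean curvature $h\leq1$. This is absurd, since all $\kappa_i>1$ at a point where $C$ touches an enclosing sphere. \qed

\medskip

We shall use an existence theorem of Y. Alvarez and R. Sa Earp (\cite{AS}, Th. 4), which extends one of J. Spruck (\cite{Sp}). It states that if $|H|\leq\frac{n-1}{n}$ and the boundary of a bounded $C^{2,\alpha}$ domain of $\hn$ has mean curvature at least $\frac{n|H|}{n-1}$, then the Dirichlet problem for $H$-graphs with $C^{2,\alpha}$ data has a unique solution, of class $C^{2,\alpha}$ up to the boundary. Thus there is a unique $u\in C^{2,\alpha}(\ov\Omega)$ such that
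\begin{equation}\label{dirichlet}
\mathrm{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=-nH\ \text{ in }\Omega,\qquad u=0\ \text{ on }C.
\end{equation}
Its graph $G$ has mean curvature vector pointing downwards.

\begin{theorem}\label{T.one}
An immersed $H$-hypersurface $M$ with boundary $C_0$ is either $G$ or its reflection in $\{t=0\}$. In particular, it is invariant under every isometry of $\hn$ that preserves $C$.
\end{theorem}

{\bf Proof.}
Lemma \ref{L.cyl} allows us to run the flux argument of \cite{NSST}. If $t-u$ had a positive maximum on $M$, then $M$ would touch a translate of $G$ from below at an interior point. It would then be contained in this translate, which misses $C_0$. Hence $t\leq u$, and likewise $-t\leq u$, on $M$. So the inward conormal $\nu$ of $M$ satisfies
\begin{equation}\label{conormal}
|\langle\nu,\partial_t\rangle|\leq\frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}}\quad\text{along }C_0.
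\end{equation}
Up to sign, $\langle N,\partial_t\rangle\,dA$ is the pull-back of the volume form of $\hn$, which is exact. By (\ref{laplace}), Stokes' theorem and (\ref{dirichlet}),
\[
\left|\int_{C}\langle\nu,\partial_t\rangle\right|=nH\Vol(\Omega)=\int_C\frac{|\nabla u|}{\sqrt{1+|\nabla u|^2}} .
\]
Therefore equality holds in (\ref{conormal}). After a reflection, $M$ and $G$ have the same conormal, and the maximum principle gives $M\subset G$. Then $M$ covers the ball $G$, so $M=G$. \qed

\section{$H$-hypersurfaces with two parallel boundary components}\label{S.two}

Let $\rho$ denote the distance to a fixed vertical axis. We summarize what is proved in the Appendix. For each $r>0$ there is a rotational hypersurface $\Nod_r$ of mean curvature $H$, the \emph{nodoid}, symmetric with respect to $\{t=0\}$. One half of it is a graph $t=\lambda_r(\rho)$, $\rho\geq r$. The function $\lambda_r$ starts vertically from $\lambda_r(r)=0$, increases to a maximum $m(r)$ at $\rho=b(r)$, and then strictly decreases. The function $m$ is increasing and $2m<\delta$. We set
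\[
v_r(\rho)=\lambda_r\big(\min\{\rho,b(r)\}\big),\qquad
\delta_+(R)=2\sup_{0<r\leq R}v_r(R).
\]
The function $v_r(\rho)$ is continuous in $(r,\rho)$ and nondecreasing in $\rho$, and
\[
\delta_+(R)\leq2m(R)<\delta .
\]

\begin{theorem}\label{T.two}
Let $M$ be an embedded $H$-hypersurface with boundary $C_a\cup C_{-a}$. Assume that $2a\geq\delta$ or, more generally, that $\Omega$ lies in a ball of radius $R$ and $2a>\delta_+(R)$. Then:
\begin{enumerate}
\item The interior of $M$ is contained in $\Omega\times(-a,a)$.
\item If the principal curvatures of $C$ are at least one, and $P\subset\hn$ is a hyperplane of symmetry of $C$, then $M$ is symmetric with respect to $P\times\R$.
\item $M$ is symmetric with respect to $\{t=0\}$.
\end{enumerate}
\end{theorem}

{\bf Proof.}
Take the axis through the center of the ball. By Lemma \ref{L.cyl}, $M\cup(C\times[-a,a])$ is a closed connected embedded topological hypersurface. It bounds a bounded domain $W\subset\Omega\times\R$. The points of $\Omega\times\R$ close to any given point of $C\times(-a,a)$ belong to $W$.

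\emph{We claim that $N$ points out of $W$.} Suppose that it points into $W$, and consider the closed regions
\[
B_r=\{\rho\geq r,\ |t|\leq v_r(\rho)\},\qquad r>0 .
\]
For $r>R$, the region $B_r$ misses $M$. For $r\leq R$ it misses $\partial M$, because $v_r(R)<a$. The set $M\cap\{t=0\}$ disconnects $M$, so it contains a point off the axis. Hence $B_r$ meets $M$ for small $r$. Fix the largest $r$ for which $K=M\cap B_r$ is nonempty. Then $K\subset\inte M$, and $M$ misses $\inte B_r$.

Take a point of $\inte B_r$ lying over $\Omega$, and move it horizontally away from the axis until it reaches $C\times\R$. It stays in $\inte B_r$, so it does not cross $M$, and it arrives in $C\times(-a,a)$. Therefore
\begin{equation}\label{inside}
\inte B_r\cap(\Omega\times\R)\subset W .
\end{equation}

Let $p\in K$, say with $t(p)\geq0$. If $\rho(p)>b(r)$, then $B_r$ is the halfspace $\{t\leq m(r)\}$ near $p$. So $t|_M$ has a local minimum at $p$, while $N(p)=-\partial_t$ by (\ref{inside}). This contradicts (\ref{laplace}).

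Hence $K$ is contained in the connected set $A=\Nod_r\cap\{\rho\leq b(r)\}$. Each $p\in K$ has a neighborhood in $\Nod_r$ contained in $B_r$, and thus in $\ov W$. Since $N$ points into $W$, the maximum principle shows that a neighborhood of $p$ in $\Nod_r$ is contained in $M$. So $K$ is open and closed in $A$, and $M$ contains a neighborhood of $A$ in $\Nod_r$. But the points of $\Nod_r$ with $\rho$ slightly greater than $b(r)$ lie in $\inte B_r$. This contradiction proves the claim.

\smallskip
(1) If some interior point of $M$ had $t\geq a$, the maximum of $t$ would be attained at an interior point $p$. The halfspace above $p$ is outside $W$, so $N(p)=\partial_t$ by the claim. This contradicts (\ref{laplace}). The case $t\leq-a$ is the same.

Moreover, \emph{$M$ is not horizontal at any boundary point.} Indeed, suppose it is horizontal at $p\in C_a$. Near $p$ it is a graph with $W$ below it, so $N(p)=\partial_t$. Then $t$ is subharmonic near $p$, and Hopf's lemma gives $\nabla_M t(p)\neq0$, a contradiction. The same holds on $C_{-a}$.

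\smallskip
(2) Fix a geodesic orthogonal to $P$. Denote by $(\sigma,y)$ the image of $y\in P$ under the translation of length $\sigma$ along this geodesic. The reflection in the hyperplane $\{\sigma=\tau\}$ is $(\sigma,y)\mapsto(2\tau-\sigma,y)$. We need two properties:
\begin{enumerate}
\item[(i)] if $(\sigma,y)\in\ov\Omega$ and $|\sigma'|<|\sigma|$, then $(\sigma',y)\notin C$;
\item[(ii)] $\partial_\sigma$ is transverse to $C$ where $\sigma\neq0$.
\end{enumerate}
Since the curvatures of $C$ are at least one, $\ov\Omega$ lies in a closed horoball tangent to $C$ at any prescribed point (see for instance \cite{ACW}). In the hyperboloid model this horoball is $\{f\leq1\}$, where $f=-\langle\cdot,\zeta\rangle$ and $\zeta$ is a future null vector. For fixed $y$ we have $f=c_0+c_1e^\sigma+c_2e^{-\sigma}$, with $c_1,c_2\geq0$ not both zero. So $f$ is strictly convex in $\sigma$. If $(\sigma,y)\in\ov\Omega$, then $f(\pm\sigma,y)\leq1$ by the symmetry of $\Omega$. Taking the horoball at $(\sigma',y)$ proves (i), and taking it at $(\sigma,y)$ proves (ii).

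We apply Alexandrov reflection, in the midpoint form of \cite{KKS}, to $U=(\Omega\times(-a,a))\setminus\ov W$. The boundary of $U$ in the open slab $\{|t|<a\}$ is $\inte M$. Let $\tau$ be the supremum of $(\sigma+\sigma')/2$ over all pairs of distinct points $(\sigma,y,t)$, $(\sigma',y,t)$ of $\inte M$. Suppose $\tau>0$. Let $p=(\sigma,y,t)$ and $p'=(\sigma',y,t)$, with $\sigma\geq\sigma'$, be the limits of a maximizing sequence of pairs.

If $|t|=a$, both points lie on $\partial M$. When $p\neq p'$, this contradicts (i). When $p=p'$, the vector $\partial_\sigma$ is tangent to $M$ at $p$. As $M$ is not horizontal there, it is tangent to $\partial M$, which contradicts (ii). So $p$ and $p'$ are interior points.

Each $\sigma$-line meets $U$ in intervals with midpoints at most $\tau$. Hence the reflection in $\{\sigma=\tau\}$ maps $U\cap\{\sigma>\tau\}$ into $U$. Let $M^*$ be the reflection of $M$. If $p\neq p'$, then $M^*$ touches $M$ at $p'$ from one side, with the same normal. If $p=p'$, then $M$ is orthogonal to $\{\sigma=\tau\}$ at $p$, and the parts of $M$ and $M^*$ in $\{\sigma\leq\tau\}$ have such a contact on their common boundary. By the maximum principle, $M$ and $M^*$ share an open set. Their interiors are connected, analytic and closed in the open slab, so $M=M^*$. Then the compact set $C$ is symmetric with respect to both $\{\sigma=0\}$ and $\{\sigma=\tau\}$, which is impossible.

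Thus $\tau\leq0$. Replacing $\sigma$ by $-\sigma$, we find that all the midpoints vanish. So $U$ and $M$ are symmetric.

\smallskip
(3) This is the reflection argument of \cite{NSST}. Repeat the proof above with $t$, $W$ and $\Omega\times\R$ in place of $\sigma$, $U$ and the open slab. A limit pair on $\partial M$ with positive midpoint would be a point of $C_a$ where $\partial_t$ is tangent to $M$. Lemma \ref{L.cyl} excludes this. \qed

\begin{remark}
\rm In (2), the bound one on the curvatures serves only to obtain (i) and (ii). For a hyperplane of symmetry having these properties, curvatures at least $h$ suffice.
\end{remark}

\begin{corollary}\label{C.spheres}
Let $M$ be an embedded $H$-hypersurface bounded by two parallel spheres of radius $R$ at distance $d$. If $d>\delta_+(R)$, in particular if $d\geq\delta$, then $M$ is part of a complete embedded rotational hypersurface.
\end{corollary}

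{\bf Proof.}
By Theorem \ref{T.two}, $M$ is symmetric with respect to $\{t=0\}$ and to every vertical hyperplane containing the axis. So it is rotational, and its generating arc crosses $\{t=0\}$ once, orthogonally. There $N$ points out of $W$, that is, towards the axis. In the classification of rotational hypersurfaces (\cite{BS}, Section 2.1), this characterizes the complete embedded annuli. \qed

\section{Non-rotational $H$-hypersurfaces with boundary two spheres}\label{S.ex}

An \emph{$H$-annulus} is an $H$-hypersurface diffeomorphic to $[0,1]\times\mathbb S^k$.

\begin{theorem}\label{T.ex}
Let $n\geq2$ and $0<H\leq\frac{n-1}{n}$.
\begin{enumerate}
\item For every $d\in(0,\delta)$, there is a non-rotational embedded $H$-annulus bounded by two parallel spheres at distance $d$.
\item For every $d>0$, there is a non-rotational embedded $H$-annulus bounded by two coaxial spheres of different radii, lying in slices at distance $d$.
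\item For every $d>0$, there is a non-rotational immersed $H$-annulus bounded by two parallel spheres at distance $d$.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas. As in the Appendix, parametrize the generating curve of $\Nod_r$ by arclength $s$, with $s=0$ at the neck and $(\rho',t')=(\cos\theta,\sin\theta)$. Then $\cos\theta$ vanishes only at $s=0$, while $\sin\theta$ is positive on an interval $(-\ell,\ell)$ and vanishes at $\pm\ell$. Here $\ell=\ell(r)$, $\rho(\ell)=b(r)$ and $t(\ell)=m(r)$. Let $\Nod_r[s_1,s_2]$ be the piece $s_1\leq s\leq s_2$.

We call a function on this piece \emph{zonal} if it is invariant under the subgroup $O(n-1)\subset O(n)$ fixing a chosen point of $\mathbb S^k$. Up to a factor, there is exactly one zonal spherical harmonic $Y_j$ of each degree $j\geq0$. The Jacobi operator has the form $L=\Delta+q(s)$, with $q=\theta'^2+k\sin^2\theta/\sinh^2\rho$. It satisfies $L(fY_j)=(L_jf)Y_j$, where
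\[
L_jf=\frac{(\sinh^k\!\rho\;f')'}{\sinh^k\rho}+\left(q-\frac{j(j+k-1)}{\sinh^2\rho}\right)f .
\]
The normal components of the vertical and horizontal translations are Jacobi fields. This gives
\begin{equation}\label{jacobi}
L_0(\cos\theta)=0,\qquad L_1(\sin\theta)=0 .
\end{equation}
Let $\mu_j$ be the first Dirichlet eigenvalue of $-L_j$ on $[s_1,s_2]$. It is continuous in $(r,s_1,s_2)$, and it strictly decreases when the interval is enlarged. Also $\mu_0<\mu_1<\cdots$ and $\mu_j\to\infty$.

\begin{lemma}\label{L.spec}
We have $\mu_1>0$ if $[s_1,s_2]\subsetneq[-\ell,\ell]$, and $\mu_1<0$ if $[s_1,s_2]\supsetneq[-\ell,\ell]$. If $0\notin(s_1,s_2)$, then $\mu_0>0$. On any interval, the second Dirichlet eigenvalue of each $-L_j$ is positive.
\end{lemma}

{\bf Proof.}
By (\ref{jacobi}), $\mu_1=0$ on $[-\ell,\ell]$, which gives the first assertion. Suppose $0\notin(s_1,s_2)$. Let $f>0$ be the first eigenfunction of $-L_0$, and let $g=|\cos\theta|$. Since $L_0g=0$ and $g$ is nonzero at one endpoint at least,
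\[
\mu_0\int_{s_1}^{s_2}fg\sinh^k\!\rho\,ds=-\Big[f'g\sinh^k\!\rho\Big]_{s_1}^{s_2}>0 .
\]
Finally, a second eigenfunction of $-L_0$ has two nodal intervals, and one of them does not contain $0$ in its interior. So its eigenvalue is positive. The eigenvalues of $-L_j$ increase with $j$. \qed

\medskip

The next lemma is a variant of bifurcation from a simple eigenvalue (\cite{CR}). The mean curvature is fixed and the boundary varies.

\begin{lemma}\label{L.bif}
Let $\Sigma_\tau$, $\tau\in[0,1]$, be a continuous path of pieces $\Nod_r[s_1,s_2]$ with $s_1<0<s_2$. Assume that $\mu_j(\Sigma_0)\mu_j(\Sigma_1)<0$ for some $j\geq1$. Then, for some $\tau$, there is a non-rotational $H$-annulus with the same boundary as $\Sigma_\tau$. It can be taken embedded if all the $\Sigma_\tau$ are embedded.
\end{lemma}

{\bf Proof.}
Choose $\eta>0$ smaller than $|\mu_j|$ at both ends of the path, and smaller than $|\mu_{j\pm1}-\mu_j|$ along the path. There is a compact subinterval $I$ on which $|\mu_j|\leq\eta$, and at whose ends $\mu_j$ takes the values $\eta$ and $-\eta$. On $I$ we have $\mu_{j-1}<0<\mu_{j+1}$. Let $\phi_\tau=f_\tau Y_j$, with $f_\tau>0$, be the eigenfunction of $\mu_j$ with unit $L^2$ norm. By Lemma \ref{L.spec}, for $\tau\in I$ every zonal Jacobi field vanishing on $\partial\Sigma_\tau$ is a multiple of $\phi_\tau$.

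Identify each $\Sigma_\tau$ with $[0,1]\times\mathbb S^k$ by rescaling $s$. Let $X$ be the space of zonal $C^{2,\alpha}$ functions vanishing on the boundary, and $X'$ the space of zonal $C^{0,\alpha}$ functions. For small $w\in X$, let $H_\tau(w)\in X'$ be the mean curvature of the normal graph $\exp(wN)$ over $\Sigma_\tau$. Near the origin of $X\times\R$, define
\[
\Phi_\tau(w,c)=\Big(n\big(H_\tau(w)-H\big)+c\,\phi_\tau,\ \int_{\Sigma_\tau}w\phi_\tau\Big)\in X'\times\R .
\]
This map is smooth in $(w,c)$, and it and its derivatives are continuous in $\tau$. It vanishes at the origin, where its differential is
\[
(w,c)\longmapsto\Big(Lw+c\,\phi_\tau,\ \int_{\Sigma_\tau}w\phi_\tau\Big).
\]
This operator is Fredholm of index zero. If $(w,c)$ is in its kernel, pairing the first component with $\phi_\tau$ gives $c=0$. Then $w$ is a Jacobi field orthogonal to $\phi_\tau$, so $w=0$. Hence the differential is invertible. It maps $(\phi_\tau,\mu_j)$ to $(0,1)$.

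By the Implicit Function Theorem and the compactness of $I$, for small $\var>0$ the equation $\Phi_\tau(w,c)=(0,\var)$ has a solution depending continuously on $\tau\in I$, with
\[
w=\var\phi_\tau+o(\var),\qquad c=\var\mu_j(\Sigma_\tau)+o(\var)
\]
uniformly in $\tau$. Thus $c$ has opposite signs at the ends of $I$, and it vanishes for some $\tau$. The corresponding normal graph has mean curvature $H$ and boundary $\partial\Sigma_\tau$. It is embedded for small $\var$ if the pieces are.

The nodoid has no double points near its neck. If the graph were rotational, $w$ would therefore be constant on the neck. This is false for small $\var$, since $f_\tau>0$ there and $Y_j$ is not constant. \qed

\medskip

{\bf Proof of Theorem \ref{T.ex}.}
In each case we exhibit a path to which Lemma \ref{L.bif} applies.

(1) By Lemma \ref{L.height} there is $r_0$ with $2m(r_0)=d$. Put $\ell_0=\ell(r_0)$, and write $t(s,r)$ for the height on $\Nod_r$. At $(\ell_0,r_0)$ we have $\partial_st=0$, and hence $\partial_rt=m'(r_0)>0$. So the equation $t(s,r)=d/2$ defines a smooth function $r(s)$ near $\ell_0$, with $r'(\ell_0)=0$.

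The pieces $\Nod_{r(s)}[-s,s]$ are bounded by parallel spheres at distance exactly $d$. They are embedded, because the height is positive on $(0,s]$. The function $s-\ell(r(s))$ vanishes at $\ell_0$ with derivative one. By Lemma \ref{L.spec}, $\mu_1$ changes sign at $s=\ell_0$.

(2) Fix $r$. For $s_1\in[-\ell,0]$, define $s_2>\ell$ by $t(s_2)=t(s_1)-d$; this is possible by Proposition \ref{P.nod}. The boundary radii of $\Nod_r[s_1,s_2]$ satisfy $\rho(s_1)\leq b(r)<\rho(s_2)$. The piece is embedded: on $[s_1,0]$ we have $t\leq0$ and $\rho\leq b(r)$, whereas for $s>0$ we have $t>0$ or $\rho>b(r)$. By Lemma \ref{L.spec}, $\mu_1<0$ for $s_1=-\ell$. Also $\mu_1>\mu_0>0$ for $s_1=0$, and hence for small $s_1<0$.

(3) For each $r$, define $s_r>\ell(r)$ by $t(s_r)=-d/2$. The piece $\Nod_r[-s_r,s_r]$ is bounded by parallel spheres at distance $d$. Since $|t'|\leq1$, we have $s_r\geq\ell(r)+d/2$. Fix $j\geq1$ so large that $\mu_j>0$ for $r=1$.

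Now let $r\to\infty$. As $\rho\geq r$, equation (\ref{ode}) shows that $\theta$ converges smoothly on compact intervals to the solution of
\[
\theta_\infty'=-k(h+\sin\theta_\infty),\qquad\theta_\infty(0)=\pi/2 .
\]
Moreover $\ell(r)$ tends to the zero $\ell_\infty$ of $\theta_\infty$. The coefficients of both $L_1$ and $L_j$ converge to those of
\[
L_\infty f=f''+k\cos\theta_\infty\,f'+\theta_\infty'^{\,2}f .
\]
By (\ref{jacobi}), $L_\infty(\sin\theta_\infty)=0$. So the first eigenvalue of $-L_\infty$ is zero on $[-\ell_\infty,\ell_\infty]$, and it is negative on $[-\ell_\infty-d/4,\ell_\infty+d/4]$. For large $r$ the latter interval lies in $[-s_r,s_r]$, and therefore $\mu_j<0$. \qed

\medskip

Theorems \ref{T.two} and \ref{T.ex} together give the optimal distance.

\begin{corollary}\label{C.sharp}
Let $n\geq2$, $0<H\leq\frac{n-1}{n}$ and $d>0$. The following are equivalent.
\begin{enumerate}
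\item $d\geq\delta$.
\item For every $C$ with principal curvatures at least one, every embedded $H$-hypersurface bounded by $C_{d/2}\cup C_{-d/2}$ inherits the symmetries of its boundary in vertical and horizontal hyperplanes.
\item Every embedded $H$-hypersurface bounded by two parallel spheres at distance $d$ is rotational.
\end{enumerate}
\end{corollary}

Finally, we fix the radius. Let $\delta_*(R)$ be the supremum of the distances at which two parallel spheres of radius $R$ bound a non-rotational embedded $H$-hypersurface. Put $\delta_-(R)=2m(b^{-1}(R))$.

\begin{theorem}\label{T.radius}
For every $R>0$ we have $0<\delta_-(R)\leq\delta_*(R)\leq\delta_+(R)<\delta$. As $R\to\infty$,
\[
\delta_*(R)=\delta-\gamma e^{-2R}+O(e^{-4R}),
\]
where
\begin{equation}\label{gamma}
\gamma=\frac4k\int_0^{\pi/2}\frac{\sin^2\theta}{(h+\sin\theta)^2}\Big(1+\frac{\sin\theta}{h}\Big)^{2/k}d\theta .
\end{equation}
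For $n=2$, one has $\gamma=\pi/(4H^2)$.
\end{theorem}

{\bf Proof.}
The upper bound is Corollary \ref{C.spheres}. For $r$ near $r_0=b^{-1}(R)$, the pieces $\Nod_r\cap\{\rho\leq R\}$ are embedded. They are bounded by parallel spheres of radius $R$, whose distance tends to $\delta_-(R)$ as $r\to r_0$. Since $b$ is strictly increasing, $\mu_1$ changes sign at $r_0$ by Lemma \ref{L.spec}. Applying Lemma \ref{L.bif} on arbitrarily short intervals around $r_0$, we get the lower bound. The expansion follows from Proposition \ref{P.asym}. \qed

\section{Appendix: Geometric behavior of the nodoids in $\hn\times\R$}

The shape of these hypersurfaces is known (\cite{NSST}, \cite{BS}), and for $n=2$ their heights are studied in \cite{KST}. We include proofs of the facts used above.

Let $(\rho(s),t(s))$ be a curve parametrized by arclength, with tangent $(\cos\theta,\sin\theta)$. It generates a rotational hypersurface with normal $N=\sin\theta\,\partial_\rho-\cos\theta\,\partial_t$. The principal curvatures are $-\theta'$, and $-\coth\rho\sin\theta$ with multiplicity $k$. So the mean curvature is $H$ exactly when
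\begin{equation}\label{ode}
\rho'=\cos\theta,\qquad t'=\sin\theta,\qquad\theta'=-k(h+\coth\rho\,\sin\theta).
\end{equation}
The nodoid $\Nod_r$ is given by $(\rho,t,\theta)(0)=(r,0,\pi/2)$. By uniqueness, $\rho$ is even and $t$ is odd.

\begin{proposition}\label{P.nod}
The solution is defined on $\R$, and $\cos\theta>0$ for $s>0$. There is $\ell=\ell(r)>0$, smooth in $r$, such that $\sin\theta>0$ on $[0,\ell)$ and $\sin\theta<0$ on $(\ell,\infty)$. As $s\to\infty$, we have $\rho\to\infty$ and $t\to-\infty$.
\end{proposition}

{\bf Proof.}
System (\ref{ode}) has the first integral
\begin{equation}\label{integral}
\sinh^k\!\rho\,\sin\theta=\sinh^kr-kh\int_r^\rho\sinh^kx\,dx .
\end{equation}
Since $k\sinh^kx<(\sinh^kx)'$, it follows that $-h<\sin\theta<1$ whenever $\rho>r$. For small $s>0$ we have $\theta<\pi/2$ and $\rho>r$. Hence $|\theta|<\pi/2$ and $\rho$ increases for all $s>0$.

By (\ref{integral}), $\cos\theta$ is bounded away from zero while $\rho$ stays in a compact subset of $(r,\infty)$. So $\rho\to\infty$, and then $\sin\theta\to-h$ and $t\to-\infty$. The right side of (\ref{integral}) strictly decreases, so it vanishes exactly once, at some $s=\ell$. As $\theta'(\ell)=-kh\neq0$, the function $\ell(r)$ is smooth. \qed

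\begin{lemma}\label{L.height}
Let $b(r)=\rho(\ell)$ and $m(r)=t(\ell)$. Then $b'\geq1$, $m'>0$ and $r<b(r)\leq r+\frac1{kh}$. The function $b$ maps $(0,\infty)$ onto $(0,\infty)$, and $2m$ maps it onto $(0,\delta)$. Moreover $m'(r)=O(e^{-2r})$ as $r\to\infty$.
\end{lemma}

{\bf Proof.}
On $[0,\ell]$ the angle $\theta$ decreases from $\pi/2$ to $0$, and we use it as a parameter. Write $\rho=\rho(\theta,r)$ and $E=h+\coth\rho\sin\theta\geq h$. Then
\begin{equation}\label{angle}
\partial_\theta\rho=-\frac{\cos\theta}{kE},\qquad\rho(\pi/2,r)=r,\qquad
m(r)=\int_0^{\pi/2}\frac{\sin\theta}{kE}\,d\theta .
\end{equation}
This gives the bounds on $b(r)=\rho(0,r)$. Differentiating in $r$, we obtain
\[
\partial_r\rho=\exp\int_\theta^{\pi/2}\frac{\sin\vartheta\cos\vartheta}{kE^2\sinh^2\rho}\,d\vartheta\geq1,\qquad
m'=\int_0^{\pi/2}\frac{\sin^2\theta\;\partial_r\rho}{kE^2\sinh^2\rho}\,d\theta>0 .
\]
Since $\rho\geq r$, as $r\to\infty$ we have $m'=O(e^{-2r})$, and $2m\to\delta$ by (\ref{delta}). By (\ref{integral}), $kh\int_r^{b}\sinh^kx\,dx=\sinh^kr$. So, as $r\to0$, we have $b\to0$ and $m\leq\frac{\pi}{2k}\tanh b\to0$. \qed

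\begin{proposition}\label{P.asym}
As $R\to\infty$, both $\delta_-(R)$ and $\delta_+(R)$ are equal to $\delta-\gamma e^{-2R}+O(e^{-4R})$, with $\gamma$ given by (\ref{gamma}).
\end{proposition}

{\bf Proof.}
Let $r_0=b^{-1}(R)\geq R-\frac1{kh}$. On $\Nod_{r_0}$, formulas (\ref{angle}) give
\[
\rho=R-\frac1k\log\Big(1+\frac{\sin\theta}{h}\Big)+O(e^{-2R})
\]
uniformly in $\theta\in[0,\pi/2]$, and
\[
\delta-\delta_-(R)=\frac2k\int_0^{\pi/2}\frac{(\coth\rho-1)\sin^2\theta}{(h+\sin\theta)E}\,d\theta .
\]
Since $\coth\rho-1=2e^{-2\rho}+O(e^{-4\rho})$, the expansion of $\delta_-$ follows.

For $r\leq r_0$ we have $v_r(R)=m(r)\leq m(r_0)$, with equality at $r_0$. Let $r\in[r_0,R]$. By (\ref{angle}), $\tan\theta\geq\theta\geq kh\,(b(r)-\rho)$ for $\theta\in[0,\pi/2)$. Using $b'\geq1$, we get
\[
m(r)-v_r(R)=\int_R^{b(r)}\tan\theta\,d\rho\geq\frac{kh}{2}\big(b(r)-R\big)^2\geq\frac{kh}{2}(r-r_0)^2 .
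\]
By Lemma \ref{L.height}, $m(r)-m(r_0)\leq\Lambda e^{-2R}(r-r_0)$ for large $R$, where $\Lambda$ depends only on $n$ and $H$. Therefore
\[
v_r(R)-m(r_0)\leq\Lambda e^{-2R}(r-r_0)-\frac{kh}{2}(r-r_0)^2\leq\frac{\Lambda^2}{2kh}\,e^{-4R}.
\]
Hence $0\leq\delta_+(R)-\delta_-(R)=O(e^{-4R})$. \qed

\end{document}
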